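\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\RC}{\operatorname{RC}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\hf}{\tfrac12}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\case}[1]{\vspace{6pt}\noindent\underline{#1}:}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Rigged configurations, cocharge, and the $\ast$-involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the rigged configuration model for $B(\infty)$, together with its $\ast$-involution, without using crystal operators. The description holds for all symmetrizable Kac--Moody and generalized Kac--Moody algebras. In finite type, it is a system of inequalities for the cocharge.
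\end{abstract}

\maketitle

\section{Introduction}

The crystal $B(\infty)$ of a symmetrizable Kac--Moody algebra $\g$ carries an involution $\ast$, which is used both to characterize $B(\infty)$ and to locate the highest weight crystals inside it~\cite{K93,K95,KS97}. Salisbury and Scrimshaw~\cite{SalS18} found a simple rule for it. On their rigged configuration model $\RC(\infty)$~\cite{SalS15,SalS17}, the involution exchanges labels and colabels. They later extended this rule to generalized Kac--Moody algebras~\cite{SalS21}.

The rule is explicit, but its domain is not: $\RC(\infty)$ is defined as whatever the crystal operators generate from the empty configuration. The following descriptions of such sets are known.
\begin{enumerate}
\item In type $A$, Schilling~\cite{S06} characterized the unrestricted rigged configurations, the finite analogue of $\RC(\infty)$, by lower bounds indexed by tableaux.
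\item In type $A$, Hong and Lee~\cite{HL17} and Tian~\cite{Tian} determined the elements of $\RC(\infty)$. Both papers raise the problem of other finite types, and Tian also asks for a non-recursive characterization.
\item For generalized Kac--Moody algebras with no real simple roots, a characterization is given in~\cite{SalS21}.
\end{enumerate}

In this paper, we describe the pair $(\RC(\infty),\ast)$ non-recursively in every symmetrizable type. Write $R$ for the set of rows of a rigged configuration, and $\cc(S)$ for the cocharge of a subset $S\subseteq R$. In finite type, the answer is
\begin{equation}\label{eq:intro}
\RC(\infty)=\{(\nu,J) : \cc(R)=0 \text{ and } \cc(S)\ge0 \text{ for all } S\subseteq R\},
\end{equation}
and $\ast$ exchanges the cocharge of each subset with that of its complement. Equation~\eqref{eq:intro} holds \emph{only} in finite type (Theorem~\ref{thm:finite}). Already in type $A_1^{(1)}$, no system of linear inequalities on the labels can work (Example~\ref{ex:steps}). Our main result, Theorem~\ref{thm:main}, supplies the missing condition. The subsets of cocharge zero cut the Young diagrams of $\nu$ into skew shapes, and every box must lie in a skew shape on which a certain quadratic form is positive. This is a finite test on subsets of rows, and it is visibly invariant under the exchange of labels and colabels.

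The method is to show that both conditions are preserved by the crystal operators, and that they force a nonempty configuration to have a negative label. The first condition needs only a short exchange argument. The second occupies most of Section~\ref{sec:steps}. From~\cite{SalS15,SalS17,SalS18,SalS21} we use the identification of $\RC(\infty)$ with $B(\infty)$ and of the exchange with $\ast$.

Some ingredients have appeared before. Schilling~\cite{S06} showed that the total cocharge is constant along crystal strings. Kuniba, Sakamoto, and Yamada~\cite{KSY07} optimized the charge over subsets of rows to construct ultradiscrete tau functions in type $A$. Lemma~\ref{lem:lattice} is an instance of the standard fact that the minimizers of a submodular function form a lattice. The inequalities in~\eqref{eq:intro} were suggested by tropicalizing the Cartan involution and the monopole operators of zastava spaces~\cite{BDF16,BFN19}, and they resemble the slope conditions for shuffle algebras~\cite{Negut}. Neither analogy is used in the proofs.

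Sections~\ref{sec:background} and~\ref{sec:RC} fix notation for crystals and rigged configurations. Section~\ref{sec:cocharge} treats the cocharge inequalities and finite type. Section~\ref{sec:steps} proves the main theorem. Section~\ref{sec:hw} applies it to highest weight crystals and characterizes Schilling's unrestricted rigged configurations in types $ADE$. Section~\ref{sec:GKM} extends it to generalized Kac--Moody algebras.

\section{Crystals and the $\ast$-involution}
\label{sec:background}

Let $\g$ be a symmetrizable Kac--Moody algebra with finite index set $I$, simple roots $\alpha_a$, simple coroots $h_a$, and Cartan matrix $A_{ac}=\inner{h_a}{\alpha_c}$. Choose positive integers $d_a$ such that $(\alpha_a,\alpha_c)=d_aA_{ac}$ is symmetric, and put
\[
\q(v)=\hf(v,v)
\]
for $v$ in the root lattice $Q$. This form is positive definite if and only if $\g$ is of finite type. We write $v_c$ for the coefficient of $\alpha_c$ in $v$, and $v\ge0$ if all coefficients are nonnegative. Elements of $I$ are called \defn{colors}. Two distinct colors $a,c$ are \defn{adjacent} if $A_{ac}\ne0$.

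The crystal $B(\infty)$ is the crystal basis of $U_q^-(\g)$, with operators $e_a,f_a$. It has exactly one element killed by every $e_a$. The antiautomorphism of $U_q^-(\g)$ that fixes the Chevalley generators induces the \defn{$\ast$-involution} of $B(\infty)$; see~\cite{K93,K95}.

\section{Rigged configurations}
\label{sec:RC}

A \defn{row} $r$ has a color, a length $\ell_r$, and a \defn{label} $x_r\in\ZZ$. A row of color $a$ is an \defn{$a$-row}, and for such a row we put $\alpha_r=\alpha_a$ and $d_r=d_a$. A \defn{rigged configuration} $(\nu,J)$ is a finite collection $R$ of rows of positive length. The lengths of the $a$-rows form the Young diagram $\nu^{(a)}$, and $J$ records the labels. We adjoin infinitely many \defn{zero rows} of each color, of length $0$ and label $0$. Rows are regarded as distinct objects, and two rows with the same color, length, and label are \defn{copies} of each other.

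The \defn{vacancy numbers} are
\[
p_i^{(a)}=-\sum_{s\in R}\inner{h_a}{\alpha_s}\min(i,\ell_s),
\]
and the \defn{colabel} of an $a$-row $r$ is $p^{(a)}_{\ell_r}-x_r$. Let $\theta$ be the involution of the set of all rigged configurations that replaces each label by its colabel.

\begin{dfn}\label{def:ops}
Fix $a\in I$, and consider the $a$-rows of smallest label, zero rows included.
\begin{itemize}
\item[$e_a$:] If this label is $0$, then $e_a(\nu,J)=0$. Otherwise let $r$ be a shortest such row and put $\ell=\ell_r$. Remove a box from $r$, add $1$ to $x_r$, and add $A_{ca}$ to the label of every other $c$-row of length at least $\ell$, for each $c\in I$.
\item[$f_a$:] Let $r$ be a longest such row and put $\ell=\ell_r+1$. Add a box to $r$, subtract $1$ from $x_r$, and subtract $A_{ca}$ from the label of every other $c$-row of length at least $\ell$, for each $c\in I$.
\end{itemize}
The set generated from the empty configuration by these operators is $\RC(\infty)$.
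\end{dfn}

Both operators preserve the colabels of the rows other than $r$. After $e_a$ is applied, $r$ is a longest $a$-row of smallest label, so $f_a$ undoes $e_a$. (For the configurations considered below, a row that shrinks to length $0$ always gets label $0$.)

\begin{thm}[\cite{SalS15,SalS17,SalS18}]\label{thm:known}
There is a crystal isomorphism $\RC(\infty)\cong B(\infty)$, and it identifies $\theta$ with $\ast$.
\end{thm}

\section{Cocharge inequalities}
\label{sec:cocharge}

A \defn{selection} is a finite set $S$ of rows of $(\nu,J)$, zero rows allowed. For $t\in\ZZ$, put
\[
v_S(t)=\sum_{r\in S,\ \ell_r\ge t}\alpha_r.
\]
The rows of $S$ form a tuple of Young diagrams $\nu_S\subseteq\nu$. Its $t$-th column has $v_S(t)_c$ boxes of color $c$. The \defn{cocharge} of $S$ is
\[
\cc(S)=\sum_{r\in S}d_rx_r+\sum_{t\ge1}\q\bigl(v_S(t)\bigr)
=\sum_{r\in S}d_rx_r+\frac12\sum_{r,s\in S}(\alpha_r,\alpha_s)\min(\ell_r,\ell_s).
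\]
Zero rows affect neither $\nu_S$ nor $\cc(S)$.

\begin{dfn}
A rigged configuration is \defn{semistable} if $\cc(R)=0$ and $\cc(S)\ge0$ for all $S\subseteq R$. In that case, a selection $S$ and its diagram $\nu_S$ are called \defn{tight} if $\cc(S)=0$.
\end{dfn}

\begin{ex}\label{ex:running}
In type $A_1^{(1)}$, with $I=\{0,1\}$ and $d_0=d_1=1$, take three rows. The row $r_0$ has color $0$, length $2$, and label $y$. The rows $r_1,r_2$ have color $1$, lengths $1,2$, and labels $-1,-y$. The cocharges are
\[
\begin{array}{c|ccccccc}
S&\{r_0\}&\{r_1\}&\{r_2\}&\{r_0,r_1\}&\{r_0,r_2\}&\{r_1,r_2\}&R\\ \hline
\cc(S)&2+y&0&2-y&y&0&4-y&0.
\end{array}
\]
So this configuration is semistable exactly when $0\le y\le2$.
\end{ex}

\begin{lemma}\label{lem:theta}
The cocharge of $S\subseteq R$ in $\theta(\nu,J)$ is $\cc(R\setminus S)-\cc(R)$.
\end{lemma}

\begin{proof}
Weighted by $d_r$, the vacancy numbers of the rows of $S$ sum to $-\sum_{t\ge1}(v_S(t),v_R(t))$. Now use $\q(v_S)-(v_S,v_R)=\q(v_R-v_S)-\q(v_R)$.
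\end{proof}

When a color $a$ is fixed, we write
\[
K_S(t)=\inner{h_a}{v_S(t)}.
\]
We also \defn{pad} all selections with zero rows so that they have exactly $N_c$ rows of each color $c$. Here each $N_c$ exceeds the number of nonzero rows under discussion, and $N_a$ is so large that $K_S(t)\ge0$ for $t\le0$. For all $t\in\ZZ$, we then have
\begin{gather}
K_S(t)-K_S(t+1)=\sum_{r\in S,\ \ell_r=t}\inner{h_a}{\alpha_r},\label{eq:jumpK}\\
\begin{aligned}
K_S(t)>0&\implies S\text{ has an $a$-row of length}\ge t,\\
K_S(t)<0&\implies S\text{ has an $a$-row of length}<t.
\end{aligned}\label{eq:exist}
\end{gather}
In particular, $K_S(t)\le K_S(t+1)$ unless $S$ has an $a$-row of length $t$.

For $a$-rows $s\in S$ and $\rho\notin S$, let $S[s\to\rho]=(S\setminus\{s\})\cup\{\rho\}$. Since $\q(v\pm\alpha_a)-\q(v)=d_a(1\pm\inner{h_a}{v})$, we have
\begin{equation}\label{eq:swap}
\frac{\cc(S[s\to\rho])-\cc(S)}{d_a}
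=x_\rho-x_s+\sum_{\ell_s<t\le\ell_\rho}\bigl(1+K_S(t)\bigr)+\sum_{\ell_\rho<t\le\ell_s}\bigl(1-K_S(t)\bigr).
\end{equation}
The operators $e_a$ and $f_a$ alter the rows but keep their identities. With $r$ and $\ell$ as in Definition~\ref{def:ops}, the same computation gives the new cocharge of $S$:
\begin{equation}\label{eq:change}
\cc'(S)=\begin{cases}
\cc(S)&\text{if } r\in S,\\
\cc(S)+d_aK_S(\ell)&\text{if } r\notin S,\text{ for } e_a,\\
\cc(S)-d_aK_S(\ell)&\text{if } r\notin S,\text{ for } f_a.
\end{cases}
\end{equation}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $\rho\notin S$ be an $a$-row of smallest label. Assume either that
\begin{enumerate}
\item $k=K_S(\ell_\rho+1)>0$, and $s$ is a shortest $a$-row of $S$ longer than $\rho$; or
\item $k=-K_S(\ell_\rho)>0$, and $s$ is a longest $a$-row of $S$ shorter than $\rho$.
\end{enumerate}
Then
\[
\cc(S[s\to\rho])\le\cc(S)-d_a(x_s-x_\rho+k-1).
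\]
If $(\nu,J)$ is semistable and $S$ is tight, then $S[s\to\rho]$ is tight, $x_s=x_\rho$, and every term of the sums in Equation~\eqref{eq:swap} is zero.
\end{lemma}

\begin{proof}
The row $s$ exists by~\eqref{eq:exist}. By Equation~\eqref{eq:jumpK}, $K_S$ is weakly increasing on the range of summation in Equation~\eqref{eq:swap}. So every term is at most $1-k\le0$, and there is at least one term. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:preserve}
The operators $e_a$ and $f_a$ preserve the total cocharge. They also preserve the condition that $\cc(S)\ge0$ for all $S$.
\end{lemma}

\begin{proof}
If $e_a$ acts on a row $r$ of length $1$, then $\cc(\{r\})\ge0$ forces $x_r=-1$, so $r$ becomes a zero row. The first claim is the first line of Equation~\eqref{eq:change}.

For the second, suppose $\cc'(S)=\cc(S)-d_ak$ with $k>0$. Then $r\notin S$, and Lemma~\ref{lem:exchange} applies to $\rho=r$, in case (2) for $e_a$ and in case (1) for $f_a$. In both cases $x_s>x_r$ by the choice of $r$. Hence $\cc'(S)\ge\cc(S[s\to r])\ge0$.
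\end{proof}

\begin{thm}\label{thm:finite}
Every element of $\RC(\infty)$ is semistable. The converse holds if and only if $\g$ is of finite type.
\end{thm}

\begin{proof}
The first claim follows from Lemma~\ref{lem:preserve}.

Suppose $\q$ is positive definite. A nonempty configuration with nonnegative labels has $\cc(R)>0$. So some $e_a$ is nonzero on any nonempty semistable configuration, and the result is again semistable. Since $f_a$ undoes $e_a$, the converse follows by induction on the number of boxes.

Suppose $\q$ is not positive definite. Then $\q(\gamma)\le0$ for some nonzero $\gamma\in Q$. Taking absolute values of the coefficients does not increase $\q$, so we may take $\gamma\ge0$, and then take $\gamma$ minimal. Fix a color $a$ with $\gamma_a>0$. Form a configuration with $\gamma_c$ rows of each color $c$, all of length $d_a$. Give one $a$-row the label $-\q(\gamma)$ and all other rows the label $0$. Then $\cc(R)=0$, and $\cc(S)>0$ for nonempty $S\ne R$ by minimality. This configuration is nonempty and is killed by every raising operator, so it is not in $\RC(\infty)$.
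\end{proof}

\begin{ex}
In type $A_2$, let $\nu^{(1)}=(i)$ and $\nu^{(2)}=(j)$, with labels $x_1,x_2$. The conditions are $x_1\ge-i$, $x_2\ge-j$, and $x_1+x_2=-\max(i,j)$. There are $\min(i,j)+1$ solutions, which is the number of Kostant partitions of $i\alpha_1+j\alpha_2$.
\end{ex}

\section{Real steps}
\label{sec:steps}

Unless stated otherwise, $(\nu,J)$ is semistable in this section. We regard diagrams as sets of colored boxes.

\begin{lemma}\label{lem:lattice}
The intersection and the union of two tight diagrams are tight.
\end{lemma}

\begin{proof}
Let $S,S'$ be tight and padded. Order the rows of each color totally, in a way that refines length. For each color and each $i$, compare the $i$-th largest rows of $S$ and $S'$. Put the smaller one in $S_\wedge$ and the larger one in $S_\vee$. These selections have diagrams $\nu_S\cap\nu_{S'}$ and $\nu_S\cup\nu_{S'}$. Together they use the same rows as $S$ and $S'$, with the same multiplicities.

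If $u,u'\ge0$ have disjoint supports, then
\[
\q(z)+\q(z+u+u')-\q(z+u)-\q(z+u')=(u,u')\le0.
\]
Applying this to each column gives $\cc(S_\wedge)+\cc(S_\vee)\le\cc(S)+\cc(S')=0$.
\end{proof}

The \defn{profile} of a pair of selections $(S,S^+)$ is the function
\begin{equation}\label{eq:profile}
w(\tau)=\sum_{r\in S^+\setminus S,\ \ell_r>\tau}\alpha_r-\sum_{r\in S\setminus S^+,\ \ell_r\ge\tau}\alpha_r,
\qquad \tau\in\hf\ZZ_{>0}.
\end{equation}
For an integer $t$, it satisfies $w(t-\hf)=v_{S^+}(t)-v_S(t)$ and
\begin{equation}\label{eq:jumpw}
w(t-\hf)-w(t)=\sum_{r\in S^+\setminus S,\ \ell_r=t}\alpha_r,
\qquad
w(t+\hf)-w(t)=\sum_{r\in S\setminus S^+,\ \ell_r=t}\alpha_r.
\end{equation}

\begin{dfn}\label{def:step}
A \defn{step} is a pair $(S,S^+)$ of tight selections whose profile satisfies $w\ge0$. It \defn{covers} the boxes of the skew diagram $\nu_{S^+}/\nu_S$.

A \defn{segment} of color $c$ and level $k\ge1$ is a maximal interval of $\hf\ZZ_{>0}$ on which $w_c\ge k$. A \defn{part} is a set $F$ of segments with the following property: if $F$ contains a segment of level $k\ge2$, then it contains the segment of the same color and level $k-1$ in which that segment lies. Write $k_m$, $d_m$, $\alpha_m$ for the level, symmetrizer, and simple root of a segment $m$. Put
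\[
\chi(F)=\sum_{m\in F}(2k_m-1)d_m+\sum_{\{m,m'\}}(\alpha_m,\alpha_{m'}),
\]
where the second sum is over the pairs of segments of $F$ that have different colors and meet. The step is \defn{real} if $\chi(F)>0$ for every nonempty part $F$.
\end{dfn}

For instance, if $S\subseteq S^+$, then the step is real exactly when $\q(v)>0$ for all nonzero $v$ with $0\le v\le\sum_{r\in S^+\setminus S}\alpha_r$. A step whose segments all have one color is always real.

\begin{ex}\label{ex:steps}
We continue Example~\ref{ex:running}. For $y=0$, the tight sets $\emptyset\subset\{r_1\}\subset\{r_0,r_1\}\subset R$ give three real steps that cover $\nu$. For $y=2$, the same holds for $\emptyset\subset\{r_2\}\subset\{r_0,r_2\}\subset R$. For $y=1$, the only tight subsets are $\emptyset$, $\{r_1\}$, $\{r_0,r_2\}$, and $R$. Any step covering a box of color $0$ then has two segments of level $1$ that meet, and they form a part with $\chi=1+1-2=0$.

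Applying raising operators shows that the configuration lies in $\RC(\infty)$ for $y=0,2$, but not for $y=1$. So the labels allowed for a fixed $\nu$ need not be the lattice points of a convex set.
\end{ex}

We pad a step so that $S^+\setminus S$ contains no zero rows, which is possible because $w(\hf)\ge0$. Then Equations~\eqref{eq:profile} and~\eqref{eq:jumpw} make sense on all of $\hf\ZZ$, with $w(\tau)=0$ for $\tau\le0$. By Equation~\eqref{eq:jumpw}, each segment has the form $\{\tau:i<\tau<j\}$ with $i,j\in\ZZ$. Moreover, the segments can be matched bijectively, preserving colors, with the rows of $S\setminus S^+$ by their lower ends $i$, and with the rows of $S^+\setminus S$ by their upper ends $j$. Fix such matchings.

For a set $F$ of segments, let $S_F$ be obtained from $S$ by replacing the lower row of each segment of $F$ by its upper row. Let $w_F(\tau)$ be the sum of $\alpha_m$ over the segments $m\in F$ that contain $\tau$. If $G$ is the complement of $F$, then $(S,S_F)$ has profile $w_F$ and $(S_F,S^+)$ has profile $w_G$. Since $S$ and $S^+$ are tight,
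\begin{equation}\label{eq:split}
\cc(S_F)+\cc(S_G)=-\sum_{t\in\ZZ}\bigl(w_F(t-\hf),w_G(t-\hf)\bigr).
\end{equation}

Put $\epsilon(\tau)=-1$ for $\tau\in\ZZ$ and $\epsilon(\tau)=1$ otherwise. The sum of $\epsilon$ over a segment, or over a nonempty intersection of two segments, is $1$. Hence, for a part $F$,
\begin{equation}\label{eq:euler}
\chi(F)=\sum_{\tau}\epsilon(\tau)\,\q\bigl(w_F(\tau)\bigr).
\end{equation}

\begin{lemma}\label{lem:split}
Suppose the step $(S,S^+)$ is not real. Let $F$ be maximal among the nonempty parts with $\chi(F)\le0$, and let $G$ be its complement. Then $(w_F(\tau),\alpha_m)=0$ whenever $\tau\in m\in G$. Moreover, $S_F$ is tight and $(S_F,S^+)$ is a real step.
\end{lemma}

\begin{proof}
Call $m\in G$ \emph{addable} if $F\cup\{m\}$ is a part. Every segment of $G$ lies in an addable segment of the same color. Let $m$ be addable, of color $c$ and level $k$. Let $n$ be the sum of $-\inner{h_c}{\alpha_{m'}}$ over the segments $m'\in F$ of other colors that meet $m$. By maximality,
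\[
0<\chi(F\cup\{m\})-\chi(F)=d_c(2k-1-n).
\]
So for $\tau\in m$, we have $\inner{h_c}{w_F(\tau)}\ge2(k-1)-n\ge0$. It follows that $(w_F,w_G)\ge0$ at every point.

By Equation~\eqref{eq:split} and semistability, $S_F$ is tight and these inequalities are equalities for $\tau\notin\ZZ$. Thus every segment that contributes to $n$ contains all non-integer points of $m$, and hence contains $m$. So the equalities hold for all $\tau\in m$.

The segments of $w_G$ are the intervals in $G$, with lowered levels. If $H$ is a nonempty part of $w_G$, then $F\cup H$ is a part of $w$, and $(w_F,w_H)=0$ at every point. By Equation~\eqref{eq:euler} and maximality, $0<\chi(F\cup H)=\chi(F)+\chi(H)$. Hence $\chi(H)>0$.
\end{proof}

Now fix a color $a$. We write $\one_D$ for the indicator function of $D\subseteq\hf\ZZ$.

\begin{lemma}\label{lem:lower}
Let $(S,S^+)$ be a real step with profile $w$. Let $\rho\notin S^+$ be an $a$-row of smallest label, let $j=\ell_\rho$, and suppose $K_{S^+}(j+1)>0$. Assume either that
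\begin{enumerate}
\item $\rho\in S$; or
\item $\rho\notin S$, the selection $S^+$ has no $a$-row of length $j$, and $\inner{h_a}{w(j-\hf)}=1$.
\end{enumerate}
Then, for some $a$-row $s\in S^+$, the pair $(S,S^+[s\to\rho])$ is a real step that covers fewer boxes.
\end{lemma}

\begin{proof}
Let $s$ be a shortest $a$-row of $S^+$ longer than $\rho$, chosen outside $S$ if possible. By Lemma~\ref{lem:exchange}, $S^+[s\to\rho]$ is tight. The new profile is $w'=w-\alpha_a\one_D$, where $D$ is the interval from $j$ to $\ell_s$. It contains $j$ exactly in case (2), and it contains $\ell_s$ exactly when $s\in S$. No $a$-row of $S^+\setminus S$ has its length in $D$, so $w_a$ is weakly increasing on $D$.

Let $k=w_a(\min D)$. In case (1), we have $k>w_a(j)\ge0$. In case (2), we have $k=w_a(j-\hf)$. The hypothesis then says that $k\ge1$ and that
\begin{equation}\label{eq:span}
\sum_m-\inner{h_a}{\alpha_m}=2k-1,
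\end{equation}
where $m$ runs over the segments of colors other than $a$ that contain $j-\hf$. In both cases $w'\ge0$.

An $a$-segment of level $h$ loses exactly its points $\tau\in D$ with $w_a(\tau)=h$. These form an initial piece of the segment, except when $h=k$ in case (2). So segments are only shortened or deleted, except that one segment of level $k$ may break into two pieces. Any segment that meets both pieces contains $j-\hf$.

Let $F'$ be a nonempty part of $w'$. Let $F$ consist of the segments of $w$ that contain a segment of $F'$ of the same color and level. Then $F$ is a part, and segments that meet in $F'$ give segments that meet in $F$. If $F'$ does not contain both pieces, then $\chi(F')\ge\chi(F)$. If it does, then $\chi(F')$ has an additional term $(2k-1)d_a$. The meetings that are counted twice subtract at most this much, by Equation~\eqref{eq:span}. In either case $\chi(F')\ge\chi(F)>0$.
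\end{proof}

\begin{prop}\label{prop:key}
Let $(\nu',J')$ be $f_a(\nu,J)$, or $e_a(\nu,J)$ if this is nonzero. Let $\beta$ be a box of $\nu$ whose color is not $a$. If $\beta$ is covered by a real step of $(\nu,J)$, then it is covered by a real step of $(\nu',J')$.
\end{prop}

\begin{proof}
We first treat $e_a$. Let $r$ and $\ell$ be as in Definition~\ref{def:ops}. Call a tight selection $S$ \emph{safe} if $r\in S$ or $K_S(\ell)=0$. By Equation~\eqref{eq:change}, safe selections are tight for $(\nu',J')$. A tight selection $S$ with $r\notin S$ has the following properties.
\begin{itemize}
\item[(a)] We have $K_S(\ell)\ge0$, by Equation~\eqref{eq:change} and Lemma~\ref{lem:preserve}.
\item[(b)] Every $a$-row of length $\ell$ in $S$ is a copy of $r$, by Equation~\eqref{eq:swap}.
\item[(c)] Suppose $K_S(\ell)>0$, and let $s$ be a shortest $a$-row of $S$ with length $j\ge\ell$. Then $x_s=x_r$ and $S[s\to r]$ is tight. If $j>\ell$, then $K_S(t)=1$ for $\ell\le t\le j$. In particular, $S$ has no row of color $a$ or adjacent to $a$ with length in $[\ell,j)$. This follows from (b), Equation~\eqref{eq:jumpK}, and Lemma~\ref{lem:exchange}.
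\end{itemize}

\case{Making $S$ safe}
Choose a real step $(S,S^+)$ covering $\beta$ that covers as few boxes of colors other than $a$ as possible. Subject to this, let it cover as few boxes as possible. Any copy of $r$ can play the role of $r$. We take $r$ in $S\cap S^+$ if possible, otherwise in $S^+$ if possible, and otherwise in $S$ if possible. By (b),
\begin{equation}\label{eq:star}
S^+\text{ contains $r$ or has no $a$-row of length }\ell.
\end{equation}

Suppose $S$ is not safe. Take $s$ and $j$ as in (c), with $s\in S^+$ if possible, and put $S^-=S[s\to r]$. If $j=\ell$, then the choice of $r$ gives $r\in S^+$ and $s\notin S^+$. The profile of $(S^-,S^+)$ is $w^-=w+\alpha_a\one_D$, where $D$ is the interval from $\ell$ to $j$. It contains $\ell$ exactly when $r\in S^+$, and it contains $j$ exactly when $s\notin S^+$. We claim that this step is real.

Put $\kappa(\tau)=\inner{h_a}{w(\tau)}+1$. We need three facts.
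\begin{itemize}
\item[(i)] For integers $\ell\le t<j$, we have $w_a(t)=w_a(t+\hf)$ and $\kappa(t)=\kappa(t+\hf)$. This follows from (c) and Equation~\eqref{eq:jumpw}.
\item[(ii)] If $\ell\notin D$, then $j>\ell$ and $\kappa(\ell+\hf)=K_{S^+}(\ell+1)\ge K_{S^+}(\ell)\ge0$. This follows from (a), (c), and~\eqref{eq:star}.
\item[(iii)] If $j\in D$, then $\kappa(j)\le0$. Indeed, $K_{S^+}(j+1)\le0$ by minimality and Lemma~\ref{lem:lower}(1) with $\rho=s$. Also $K_S(j)\ge1$, and $S\cap S^+$ has no $a$-row of length $j$ by the choice of $s$. Hence
\[
\inner{h_a}{w(j)}=K_{S^+}(j+1)-K_S(j)+\sum_{u\in S\cap S^+,\ \ell_u=j}\inner{h_a}{\alpha_u}\le-1.
\]
\end{itemize}

Suppose the claim fails. Let $F^-$ be a part of $w^-$ as in Lemma~\ref{lem:split}, let $G^-$ be its complement, and put $\gamma^-=w^-_{F^-}$. Since $\chi(F^-)\le0$, the part $F^-$ has a segment whose color is not $a$. Let $F$ consist of the segments of $w$ that lie in a segment of $F^-$ of the same color and level. This is a nonempty part of $w$. The function $\gamma=w_F$ is the coefficientwise minimum of $\gamma^-$ and $w$. Thus
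\[
\gamma^-=\gamma+\alpha_a\one_{D'},\qquad D'=\{\tau\in D:\gamma^-_a(\tau)=w_a(\tau)+1\}.
\]

First assume that every segment of $G^-$ has color $a$. Then $\gamma=w$ on $D'$, and Equation~\eqref{eq:euler} gives
\[
\chi(F^-)-\chi(F)=d_a\sum_{\tau\in D'}\epsilon(\tau)\kappa(\tau).
\]
Let $t\in D$ be an integer with $t<j$. By (i), the same $a$-segments of $w^-$ contain $t$ and $t+\hf$. So these two points are both in $D'$ or both outside it, and their terms cancel. The only terms that can remain are $\kappa(\ell+\hf)$, if $\ell\notin D$, and $-\kappa(j)$, if $j\in D$. They are nonnegative by (ii) and (iii). Hence $\chi(F^-)\ge\chi(F)>0$, a contradiction.

Now assume that $G^-$ has a segment of another color. We show that $(\gamma,w-\gamma)\ge0$ at every point.
\begin{itemize}
\item Outside $D$, it equals $(\gamma^-,w^--\gamma^-)$, which is $0$ by Lemma~\ref{lem:split}.
\item A point of $D\setminus D'$ lies in an $a$-segment of $G^-$. There the pairing equals $(\gamma^-,w^--\gamma^--\alpha_a)$, which is $0$ by the same lemma.
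\item On $D'$, it equals $-(\alpha_a,w-\gamma)$, which is nonnegative because $(w-\gamma)_a=0$.
\end{itemize}
By Equation~\eqref{eq:split}, $S_F$ is tight. So $(S,S_F)$ is a step, and it is real because the parts of $F$ are parts of $w$. By Lemma~\ref{lem:split}, $(S^-_{F^-},S^+)$ is also a real step. The diagrams of $S_F$ and $S^-_{F^-}$ agree in all colors other than $a$. Hence one of these two steps covers $\beta$. Each of them covers fewer boxes of colors other than $a$ than $(S,S^+)$ does. This contradiction proves the claim.

\case{Making $S^+$ safe}
We have shown that some real step $(S,S^+)$ covers $\beta$, has $S$ safe, and satisfies~\eqref{eq:star}. Keeping $r$ fixed, choose among all such steps one that covers as few boxes as possible.

Suppose $S^+$ is not safe. Then (c) and~\eqref{eq:star} give $K_{S^+}(\ell)=K_{S^+}(\ell+1)=1$. If $r\notin S$, then $K_S(\ell)=0$, and so $\inner{h_a}{w(\ell-\hf)}=1$. Thus one of the two cases of Lemma~\ref{lem:lower} applies with $\rho=r$, contradicting minimality. Therefore $S$ and $S^+$ are both tight for $(\nu',J')$.

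\case{Removing the box}
Let $w'$ be the profile of $(S,S^+)$ in $(\nu',J')$. It remains to check that $w'\ge0$ and that this step is real. If $r$ lies in both selections or in neither, then $w'=w$.

Let $r\in S\setminus S^+$. Then $w'=w+\alpha_a\one_{\{\ell-1/2,\,\ell\}}$. We have $K_{S^+}(\ell)=0$. Also $K_{S^+}(\ell+1)\le0$, by minimality and Lemma~\ref{lem:lower}(1). By~\eqref{eq:jumpK} and~\eqref{eq:star}, $S^+$ has no row of length $\ell$ whose color is $a$ or adjacent to $a$. Consequently
\[
w_a(\ell-1)\le w_a(\ell-\hf)=w_a(\ell)<w_a(\ell+\hf).
\]
So the only change is that the lower end of one $a$-segment moves from $\ell$ to $\ell-1$. A segment of an adjacent color that contains $\ell-\hf$ also contains $\ell+\hf$, so it already met this $a$-segment. Thus the values of $\chi$ are unchanged.

Let $r\in S^+\setminus S$. Then $w'=w-\alpha_a\one_{\{\ell-1,\,\ell-1/2\}}$ and $K_S(\ell)=0$. Suppose $S\setminus S^+$ has an $a$-row $s$ of length $\ell-1$. Then $x_s\ge x_r+1$, so $S[s\to r]$ is tight by Equation~\eqref{eq:swap}, and it is safe. The profile of $(S[s\to r],S^+)$ is obtained from $w$ by deleting the segment $\{\ell-\hf\}$ of level $w_a(\ell-\hf)$. This step is real, which contradicts minimality. Hence
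\[
w_a(\ell-\tfrac32)\ge w_a(\ell-1)=w_a(\ell-\hf)>w_a(\ell).
\]
So $w'\ge0$, and the only change is that the upper end of one $a$-segment moves from $\ell$ to $\ell-1$. This does not decrease $\chi$ on any part. The proof for $e_a$ is complete.

\case{The operator $f_a$}
Reverse the direction of the columns. That is, give each row $u$ the length $-\ell_u$, keep its label and the function $\cc$, replace $K_S(t)$ by $-K_S(1-t)$, and replace each step $(S,S^+)$ by $(S^+,S)$. Padded selections have equally many rows of each color, so the profile~\eqref{eq:profile} of the reversed step is $\tau\mapsto w(-\tau)$. Hence parts, the values of $\chi$, and realness are unchanged.

Equations~\eqref{eq:jumpK}--\eqref{eq:swap} and~\eqref{eq:jumpw}--\eqref{eq:euler} keep their form, as does the identity $\inner{h_a}{w(t-\hf)}=K_{S^+}(t)-K_S(t)$. The two cases of Lemma~\ref{lem:exchange} are interchanged. The row chosen by $f_a$ becomes a shortest $a$-row of smallest label, its length drops by one, and the third line of Equation~\eqref{eq:change} becomes the second. The proofs of Lemmas~\ref{lem:split} and~\ref{lem:lower} and the argument for $e_a$ use only these relations and the semistability of the two configurations. In particular, they do not use the sign of any length or label. So they apply to the reversed data and prove the statement for $f_a$.
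\end{proof}

\begin{thm}\label{thm:main}
Let $\g$ be a symmetrizable Kac--Moody algebra. A rigged configuration $(\nu,J)$ belongs to $\RC(\infty)$ if and only if
\begin{enumerate}
\item $\cc(R)=0$ and $\cc(S)\ge0$ for all $S\subseteq R$; and
\item every box of $\nu$ is covered by a real step.
\end{enumerate}
The $\ast$-involution fixes $\nu$, exchanges $\cc(S)$ with $\cc(R\setminus S)$, and sends each step $(S,S^+)$ to the step $(R\setminus S^+,R\setminus S)$, which has the same profile. Condition \textup{(1)} implies Condition \textup{(2)} for all $(\nu,J)$ if and only if $\g$ is of finite type.
\end{thm}

\begin{proof}
Let $X$ be the set of configurations satisfying (1) and (2). It contains the empty configuration.

\case{$X$ is closed under $e_a$ and $f_a$}
Let $(\nu',J')$ be the image of an element of $X$. By Lemma~\ref{lem:preserve} and Proposition~\ref{prop:key}, we only need to cover a box $\beta$ of $\nu'$ of color $a$. In a maximal chain of tight diagrams from $\emptyset$ to $\nu'$, let $\mu\subset\mu^+$ be the consecutive terms with $\beta\in\mu^+/\mu$.

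Suppose all boxes of $\mu^+/\mu$ have color $a$. List the rows of each color and length by increasing label. We can realize $\mu$ and $\mu^+$ by tight selections that use initial pieces of these lists, since passing to smaller labels does not increase cocharge. By Equation~\eqref{eq:jumpw}, each $w_c(t)$ then equals $w_c(t-\hf)$ or $w_c(t+\hf)$. So we get a step covering $\beta$ with segments of color $a$ only, and it is real.

Otherwise $\mu^+/\mu$ has a box $\beta'$ of another color, which is covered by a real step $(S,S^+)$. By Lemma~\ref{lem:lattice}, the diagrams $(\nu_S\cup\mu)\cap\mu^+$ and $(\nu_{S^+}\cup\mu)\cap\mu^+$ are tight. They lie between $\mu$ and $\mu^+$, and only the second contains $\beta'$. So they equal $\mu$ and $\mu^+$, respectively, and $(S,S^+)$ covers $\beta$. This proves $\RC(\infty)\subseteq X$.

\case{Every nonempty element of $X$ has a negative label}
Suppose all labels are nonnegative. Choose a nonempty tight $T\subseteq R$ with $\nu_T$ minimal, and put $v=v_T(1)$. If $\inner{h_a}{v}>0$ for some $a$, apply Lemma~\ref{lem:exchange}(1) with $\rho$ a zero row. It shows that $T\setminus\{s\}$ is tight for some $s\in T$. By minimality $T=\{s\}$, which is impossible because $\cc(\{s\})=d_s(x_s+\ell_s)>0$. Hence $\inner{h_a}{v}\le0$ for all $a$, and so $\q(v)\le0$.

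Let $(S,S^+)$ be a real step covering some box of $\nu_T$. By Lemma~\ref{lem:lattice} and minimality, $\nu_S\cap\nu_T=\emptyset$ and $\nu_T\subseteq\nu_{S^+}$. So $S$ has no nonzero row of any color that occurs in $T$, and $w(\hf)\ge v$. Take the segments containing $\hf$ of color $c$ and level at most $v_c$, for all $c$. They form a part $F$ with $\chi(F)=\q(v)\le0$, a contradiction.

Thus some $e_a$ is nonzero on each nonempty element of $X$. Induction on the number of boxes gives $X\subseteq\RC(\infty)$. The statement about $\ast$ follows from Theorem~\ref{thm:known}, Lemma~\ref{lem:theta}, and Equation~\eqref{eq:profile}. The last statement follows from Theorem~\ref{thm:finite}.
\end{proof}

Whether a step is real, and whether the real steps cover $\nu$, depends only on the colors, the family of tight subsets, and the relative order of the lengths. So the number of checks in Theorem~\ref{thm:main} is bounded in terms of the number of rows, however long those rows are.

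\section{Highest weight crystals}
\label{sec:hw}

Let $\lambda$ be a dominant integral weight. The crystal $B(\lambda)$ is modeled by the set $\RC(\lambda)$ of elements of $\RC(\infty)$ in which every $a$-row has colabel at least $-\inner{h_a}{\lambda}$; see~\cite{SalS15,SalS17} and~\cite[\S5]{SalS18}. Theorems~\ref{thm:finite} and~\ref{thm:main} therefore give the following.

\begin{cor}
The set $\RC(\lambda)$ consists of the configurations that satisfy Conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} and have $x_r\le p_{\ell_r}^{(a)}+\inner{h_a}{\lambda}$ for every $a$ and every $a$-row $r$. In finite type, Condition \textup{(2)} can be omitted.
\end{cor}

Now let $\g$ be of type $A$, $D$, or $E$. Fix a finitely supported array $L=(L_j^{(a)})$ of nonnegative integers, and put
\[
P_i^{(a)}=p_i^{(a)}+\sum_{j\ge1}\min(i,j)L_j^{(a)}.
\]
Call a configuration \defn{$L$-valid} if every $a$-row $r$ has $x_r\le P^{(a)}_{\ell_r}$. Schilling's set $\RC(L)$ of \defn{unrestricted rigged configurations}~\cite[Def.~3.3]{S06} is generated by $e_a$ and $f_a$ from the $L$-valid configurations with nonnegative labels. Here $f_a$ is applied only when the result is $L$-valid. She characterized this set in type $A$. The following covers types $D$ and $E$ as well.

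\begin{thm}
The set $\RC(L)$ consists of the $L$-valid configurations such that $\cc(S)\ge0$ for all $S\subseteq R$.
\end{thm}

\begin{proof}
Let $Y$ be the set described. It contains the generators because $\q$ is positive definite. By Lemma~\ref{lem:preserve}, it is closed under the permitted applications of $f_a$.

To see that it is closed under $e_a$, we only need to check the shortened row $r$. Let $j<\ell$ be the greatest length of an $a$-row shorter than $r$, possibly $0$. That row has label greater than $x_r$, so $P_j^{(a)}>x_r$. Also $P_\ell^{(a)}\ge x_r$. The function $i\mapsto P_i^{(a)}$ is concave on $[j,\ell]$, since no $a$-row has length strictly between $j$ and $\ell$. Hence $P^{(a)}_{\ell-1}\ge x_r+1$, and $e_a$ does not change this vacancy number.

Thus $\RC(L)\subseteq Y$. Conversely, raising operators take any element of $Y$ to a generator while staying in $Y$, and the lowering operators undo them.
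\end{proof}

\section{Generalized Kac--Moody algebras}
\label{sec:GKM}

Finally, we allow \defn{imaginary} colors $a$, for which $A_{aa}\in\{0,-2,-4,\dots\}$. The other colors are called \defn{ordinary}. As before, $A$ is integral and symmetrizable, with nonpositive entries off the diagonal. Each argument involves finitely many colors, so we may keep $I$ finite.

For imaginary $a$, the operator $f_a$ of~\cite{SalS21} creates an $a$-row of length $1$ and label $-A_{aa}/2$, and it preserves the colabels of the other rows. The operator $e_a$ undoes $f_a$ when $-A_{aa}/2$ is the smallest label of a nonzero $a$-row, and it is zero otherwise. Theorem~\ref{thm:known} holds in this setting by~\cite{SalS21}.

Call a step \defn{allowed} if it is real and has only segments of ordinary colors, or if it has the form $(S,S\cup\{\rho\})$ for a row $\rho$ of imaginary color.

\begin{thm}
A rigged configuration belongs to $\RC(\infty)$ if and only if it is semistable, its nonzero rows of imaginary color have length $1$, and every box is covered by an allowed step. The $\ast$-involution acts as in Theorem~\ref{thm:main}.
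\end{thm}

\begin{proof}
Lemmas~\ref{lem:theta} and~\ref{lem:lattice} hold with the same proofs. We follow the proof of Theorem~\ref{thm:main}.

\case{Ordinary $a$}
Lemma~\ref{lem:preserve} holds unchanged. So does Proposition~\ref{prop:key} for steps with only ordinary segments, since its proof never creates a segment of a new color other than $a$.

Consider a step $(S,S^+)$ with $S^+=S\cup\{\rho\}$ and $\rho$ imaginary. Then $K_{S^+}(t)=K_S(t)$ for $t\ge2$, and $K_{S^+}(1)\le K_S(1)$. If $r$ is a zero row, put it in both selections. If $r\notin S$ and $K_S(\ell)\ne0$, exchange $r$ into $S$ using property (c) in the proof of Proposition~\ref{prop:key}, or its reversed form. By Equation~\eqref{eq:swap}, the same exchange does not increase the cocharge of $S^+$, so both selections stay tight. If $r\notin S$ and $K_S(\ell)=0$, then $K_{S^+}(\ell)=0$ as well. For $\ell\ge2$ this is immediate, and for $\ell=1$ the operator is $e_a$ and we use property (a). In all cases we obtain a step of the same form that remains tight after the operator is applied. The boxes of color $a$ are then covered as in Theorem~\ref{thm:main}.

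\case{Imaginary $a$}
Let $(\nu',J')=f_a(\nu,J)$, with new row $r$. For $S\subseteq R$, we have
\[
\cc'(S\cup\{r\})=\cc(S),\qquad \cc'(S)=\cc(S)-(\alpha_a,v_S(1))\ge\cc(S).
\]
So one configuration is semistable if and only if the other is. Adding $r$ to both members of an allowed step of $(\nu,J)$ gives an allowed step of $(\nu',J')$. If the former steps cover $\nu$, then the latter, together with $(\emptyset,\{r\})$, cover $\nu'$.

Conversely, deleting $r$ from a tight selection of $(\nu',J')$ gives a tight selection of $(\nu,J)$. This transfers the covering of all boxes whose color is not $a$. Suppose $(S,S\cup\{\rho\})$ covers the $h$-th box in the column $\nu'^{(a)}$, with $h\ge2$. We may assume $r\in S$. Indeed, if $r\notin S$, then the formulas above give $(\alpha_a,v_S(1))=0$. Any nonzero $a$-row $s\in S$ then satisfies $0=\cc'(S)=\cc'(S\setminus\{s\})+\cc'(\{s\})$, so it is a copy of $r$. Deleting $r$ now gives an allowed step covering the $(h-1)$-th box of $\nu^{(a)}$.

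\case{Highest weight elements}
Suppose a nonempty configuration satisfies the conditions and is killed by every $e_a$. Then its ordinary labels are nonnegative, and $\cc(\{\rho\})>0$ for each nonzero imaginary row $\rho$. Choose $T$ as in the proof of Theorem~\ref{thm:main}. An allowed step that covers a box of $\nu_T$ covers all of $\nu_T$. If $T$ had an imaginary row $\rho$, such a step would cover a single box, so $T=\{\rho\}$, which is not tight. Hence $T$ has only ordinary rows, and the earlier contradiction applies.
\end{proof}

\end{document}
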